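\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bd}{\mathbf{d}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Dynamic stress concentration for two nearly touching holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scattering of plane elastic waves by two traction-free holes of general shape at a small distance $\ep$. In two dimensions we find the optimal blow-up exponent of the stress at every frequency and, except at two transition frequencies, an explicit singular term. The static rate $\ep^{-1/2}$ holds only up to a first critical frequency. The exponent then increases, and above a second critical frequency the rate is $\ep^{-3/4}$. At exactly one frequency, determined by the two curvatures, the ligament between the holes resonates and the rate is $\ep^{-1}$. In three dimensions we show that the stress reaches the order $\ep^{-1}$ in every frequency band above a cut-off.
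\end{abstract}

\section{Introduction}

A perforated solid tends to fail in the thin ligaments between neighboring holes, and the load which breaks it is often a vibration. Yet the blow-up rates known for such ligaments are static ones. This paper determines the size and the shape of the stress when the load is a wave of a given frequency.

It is useful to begin with the scalar problem. Between two insulating disks at distance $\ep$, the gradient of the potential is of order $\ep^{-1/2}$ \cite{AKLLL}. The optimal rate for balls in higher dimensions was found in \cite{DLY}. The singularity lives on the length scale $\sqrt\ep$, on which the term $\omega^2u$ of the Helmholtz equation is of relative size $\ep$. This suggests that a fixed frequency cannot affect a blow-up rate. For elastic holes the suggestion is false.

In static elasticity, the stress stays bounded between inclusions with finite positive moduli \cite{LN}. Between hard inclusions in the plane it blows up like $\ep^{-1/2}$ \cite{BLL,KY}. For two circular holes, Callias and Markenscoff \cite{CM} obtained the rate $\ep^{-1/2}$, and Lim and Yu \cite{LY} found the singular part of the stress in the whole exterior region under a uniform normal load. Recently Li and Zhang \cite{LZ} treated two mirror-image convex cavities of revolution in three dimensions. Their optimal rate is $\ep^{-\beta}$, where $\beta<1$ depends on the Poisson ratio. For waves, Li, Xu and Yang \cite{LXY} studied the subwavelength eigenmodes of two hard inclusions, some of which have gradients of order $\ep^{-1}$. Those resonances are produced by the material contrast. We know of no earlier determination of the rate for holes at a fixed nonzero frequency.

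Our aim is to solve this problem in the plane, for smooth holes of any shape with a nondegenerate contact. We show that the stress is of order $\ep^{-\gamma(\omega)}$, with an explicit exponent which grows from $1/2$ to $3/4$ and jumps to $1$ at one frequency $\omega_*$. As in \cite{LY}, we also identify the singular part of the stress. A lower bound in three dimensions shows that the static rate of \cite{LZ} is exceeded too.

The reason is that the ligament bends, and its bending stiffness is so small that inertia is a term of principal order. We reduce the Lam\'e system in the ligament to six ordinary differential equations with controlled errors. The limiting system can be solved exactly, and it has a single trapped mode. The surrounding solid is handled by conservation of energy, reciprocity and Rellich's lemma.

Several ingredients have a history. Treating a ligament as a beam is a classical approximation; see \cite{Keller}. Mironov \cite{Mir} observed that a parabolically tapered plate absorbs flexural waves, and such ``acoustic black holes'' have cut-on frequencies \cite{APMG}. The corresponding essential spectrum of cuspidal elastic bodies was studied in \cite{Naz08,CNT,KN}, and eigenvalues of bodies with a blunted cusp in \cite{Naz19}. Our second critical frequency is this known cusp threshold. Factorizations of plate equations with parabolic thickness appear in \cite{LC}. Reciprocity and unique continuation are used for the static lower bound in \cite{LZ}.

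The theorems are stated in section \ref{sec:results}. Section \ref{sec:beam} derives the beam equations, and section \ref{sec:singular} analyzes them. The planar theorems are proved in section \ref{sec:stress} and the three-dimensional one in section \ref{sec:3d}. Two lemmas are proved in the appendices.

\section{Statement of results}\label{sec:results}

Let $D_1,D_2\subset\RR^2$ be bounded simply connected $C^\infty$ domains whose closures meet only at the origin. Near the origin let $D_1=\{y>f_1(x)\}$ and $D_2=\{y<-f_2(x)\}$, where
$$
f_j(x)=\tfrac12\kappa_jx^2+O(x^3),\qquad \kappa:=\tfrac12(\kappa_1+\kappa_2)>0 .
$$
The holes are $B_1=D_1+(0,\ep/2)$ and $B_2=D_2-(0,\ep/2)$. The solid $\Omega_\ep=\RR^2\setminus\overline{B_1\cup B_2}$ has density one and Lam\'e constants with $\mu>0$, $\lambda+\mu>0$. We write $e(\Bu)$ for the symmetric gradient and set
$$
\CC e=\lambda(\operatorname{tr}e)\mathbf I+2\mu e,\qquad \sigma[\Bu]=\CC e(\Bu),\qquad E=\frac{4\mu(\lambda+\mu)}{\lambda+2\mu}.
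$$
At the frequency $\omega>0$ the displacement solves
\begin{equation}\label{scat}
\begin{cases}
\dv\sigma[\Bu]+\omega^2\Bu=0&\text{in }\Omega_\ep,\\
\sigma[\Bu]\nu=0&\text{on }\p B_1\cup\p B_2,\\
\Bu-\Bu^i\text{ is outgoing.}
\end{cases}
\end{equation}
Here ``outgoing'' refers to the Kupradze radiation condition. The incident field is a pressure wave $\Bu^i=\Bd\,e^{i\omega\Bd\cdot\Bx/\sqrt{\lambda+2\mu}}$ or a shear wave $\Bu^i=\Bd^\perp e^{i\omega\Bd\cdot\Bx/\sqrt\mu}$, with $|\Bd|=1$. Let $\cS_\ep(\omega,\Bd)$ be the larger of the two values of $\|\sigma[\Bu]\|_{L^\infty(\Omega_\ep)}$, and let $\cS_\ep(\omega)=\sup_\Bd\cS_\ep(\omega,\Bd)$.

Three frequencies play a role:
$$
\omega_1=\kappa\sqrt E,\qquad \omega_2=\frac{5\sqrt3}{8}\,\omega_1,\qquad \omega_*=\sqrt{E\,\frac{\kappa_1^2+\kappa_2^2}{2}}\ \ge\omega_1 .
$$
We put $\gamma(\omega_*)=1$ and, for $\omega\ne\omega_*$,
$$
\gamma(\omega)=
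\begin{cases}
\frac12,&0<\omega\le\omega_1,\\[1mm]
\frac34-\frac14\Big(17-8\sqrt{1+3\omega^2/\omega_1^2}\Big)^{1/2},&\omega_1\le\omega\le\omega_2,\\[1mm]
\frac34,&\omega\ge\omega_2 .
\end{cases}
$$
We call $\omega$ \emph{exceptional} if $\omega\in\{\omega_1,\omega_2\}\setminus\{\omega_*\}$.

\begin{theorem}\label{thm:rate}
If $\omega>0$ is not exceptional, there is $C>0$ such that
$$
C^{-1}\ep^{-\gamma(\omega)}\le\cS_\ep(\omega)\le C\ep^{-\gamma(\omega)}
$$
for all small $\ep$. Most directions attain this rate: for every $\eta>0$ there is $c>0$ such that, for all small $\ep$, the set $\{\Bd:\cS_\ep(\omega,\Bd)<c\,\ep^{-\gamma(\omega)}\}$ has measure less than $\eta$. If $\omega$ is exceptional, then $\cS_\ep(\omega)=\ep^{-\gamma(\omega)+o(1)}$.
\end{theorem}

From here on, in the plane, we choose units in which $\kappa=E=1$. Then $\omega_1=1$ and $\omega_*^2=1+q^2$, where $q=(\kappa_1-\kappa_2)/(\kappa_1+\kappa_2)$. Define
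$$
h=\ep+f_1+f_2,\qquad m=\frac{f_1-f_2}2,\qquad \xi=\frac{y-m(x)}{h(x)},\qquad \delta=\sqrt{\ep+x^2},
$$
and denote the ligament by $\Pi(t)=\{|x|<t,\ |\xi|<1/2\}$.

\begin{theorem}\label{thm:profile}
Let $\omega$ be non-exceptional and $\gamma=\gamma(\omega)$. There are $x_0,\eta>0$ such that the stress in \eqref{scat} is $O(1)$ outside $\Pi(x_0)$ and
$$
\sigma[\Bu]=\Big(\frac{N_*}{\delta^2}-\xi\,\delta^2w_*''(x)\Big)\Be_1\otimes\Be_1+O(\delta^{-2\gamma+\eta})\qquad\text{in }\Pi(x_0).
$$
The constant $N_*$ and the function $w_*$ have the following form.
\begin{itemize}
\item[\rm(i)] If $\omega<1$, then $N_*=A_\ep\sqrt\ep\,(1-\omega^2)$ and $w_*=A_\ep\sqrt\ep\,q/(\ep+x^2)$.
\item[\rm(ii)] If $\omega=\omega_*$, then $N_*=-qA_\ep$ and $w_*=A_\ep/(\ep+x^2)$.
\item[\rm(iii)] If $\omega>1$ and $\omega\ne\omega_*$, then $N_*=0$ and $w_*=\ep^{-\gamma}W_\ep(x/\sqrt\ep)$, where $W_\ep$ solves the equation of Legendre type
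\begin{equation}\label{legendre}
(1+s^2)W''+4sW'+\Lambda W=0,\qquad \Lambda:=2\sqrt{1+3\omega^2}-2 .
\end{equation}
\end{itemize}
The numbers $A_\ep$, $W_\ep(0)$, $W_\ep'(0)$ and the implied constants are bounded uniformly in $\ep$ and in the incident plane wave.
\end{theorem}

The lower bound of Theorem \ref{thm:rate} will be attained in $\Pi(\sqrt\ep)$. So for most directions, and at least one polarization, the explicit term dominates there. Setting $x=0$ in (ii) gives the following statement for the geometry of \cite{LY}.

\begin{cor}
For two unit disks, $\omega_*=\omega_1$. At this frequency the stress on the shortest segment between the disks is, to leading order, one of pure bending:
$$
\sigma[\Bu](0,y)=\frac{2A_\ep}{\ep}\,\frac y\ep\,\Be_1\otimes\Be_1+O(\ep^{-1+\eta/2}),\qquad |y|\le\ep/2 .
$$
\end{cor}

In three dimensions we use the same notation with $x\in\RR^2$. We assume that $D_1,D_2$ are bounded $C^\infty$ domains which touch only at the origin, that $\Omega_\ep$ is connected, and that $\nabla^2(f_1+f_2)(0)$ is positive definite. We take $\mu>0$ and $3\lambda+2\mu>0$. Now $\cS_\ep(\omega)$ is the supremum over all plane pressure and shear waves of unit amplitude.

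\begin{theorem}\label{thm:3d}
In three dimensions there is $\omega_c>0$ with the following property. For every compact interval $I\subset[\omega_c,\infty)$ of positive length there is $c>0$ such that, for all small $\ep$,
$$
\Big(\int_I\cS_\ep(\omega)^2\,d\omega\Big)^{1/2}\ge\frac c\ep .
$$
\end{theorem}

\begin{remark}
Theorem \ref{thm:3d} is a lower bound on frequency bands. We do not prove an upper bound, or a result at each single frequency, in three dimensions.
\end{remark}

\section{Airy stress function and beam equations in the ligament}\label{sec:beam}

The frequency is fixed. A small number $x_0$ will be chosen later, and $\ep$ is small in terms of $x_0$. Constants $C$ depend on neither of them, while $C'$ may depend on $x_0$. Note that
\begin{equation}\label{geom}
h=\delta^2+h_3x^3+O(x^4),\qquad m''=q+m_3x+O(x^2),\qquad |h'|+|m'|\le C\delta
\end{equation}
for some constants $h_3,m_3$.

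For the lower bounds we need to allow an eigenstrain. We therefore consider smooth solutions of
\begin{equation}\label{gen}
\sigma=\CC(e(\Bu)-P),\qquad \dv\sigma+\omega^2\Bu=0\ \text{ in }\Omega_\ep,\qquad \sigma\nu=0\ \text{ on }\p\Omega_\ep .
\end{equation}
Here $P=(\alpha(x)+\beta(x)\xi)\,\Be_1\otimes\Be_1$ in the ligament, $P=0$ elsewhere, and $\alpha,\beta$ are smooth and supported in $|x|\le\sqrt\ep$. Fix $R_0$ so that the holes lie in $\{|\Bx|<R_0/2\}$, and let $\|\Bu\|_*$ be the $L^2$ norm of $\Bu$ on $(\Omega_\ep\cap\{|\Bx|<R_0\})\setminus\Pi(x_0/4)$. Local elliptic estimates \cite{ADN} give
\begin{equation}\label{ends}
|\Bu|+|\nabla\Bu|\le C'\|\Bu\|_*\qquad\text{in }\Pi(2x_0)\setminus\Pi(x_0/2).
\end{equation}

\subsection{Resultants and their Airy stress function}

Let $I_x$ be the vertical section of the ligament at $x$. The axial force, shear force and bending moment are
$$
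N=\int_{I_x}\sigma_{11},\qquad V=\int_{I_x}\sigma_{12}-m'N,\qquad M=\int_{I_x}(y-m)\sigma_{11}.
$$
Since the faces are free, \eqref{gen} gives the exact balance laws
\begin{equation}\label{balance}
\begin{gathered}
N'=-\omega^2\int_{I_x}u_1,\qquad V'=-m''N-\omega^2\int_{I_x}(u_2-m'u_1),\\
M'=V-\omega^2\int_{I_x}(y-m)u_1 .
\end{gathered}
\end{equation}
A \emph{static load} is a solution $p=(N^p,V^p,M^p)$ of \eqref{balance} with $\omega=0$. It is determined by its value at any one point. To it we attach the Airy function
$$
\chi^p=\tfrac12N^ph\,(\xi+\tfrac12)^2+M^p(2\xi^3-\tfrac32\xi-\tfrac12)
$$
and the stress $\Sigma^p_{11}=\chi^p_{yy}$, $\Sigma^p_{12}=-\chi^p_{xy}$, $\Sigma^p_{22}=\chi^p_{xx}$. On the lower face $\chi^p$ and its gradient vanish. On the upper face $\chi^p$ agrees to first order with $N^p(y-m)-M^p$, which is an affine function of $(x,y)$. Hence $\Sigma^p$ is divergence free and traction free, and its resultants are $p$.

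Put $|p|_x=\delta^{-2}|N^p|+\delta^{-3}|V^p|+\delta^{-4}|M^p|$. By \eqref{geom},
\begin{equation}\label{chi}
|\p_x^i\p_y^j\chi^p|\le C_{ij}\,\delta^{4-i-2j}|p|_x\qquad\text{on }I_x .
\end{equation}
In particular,
\begin{equation}\label{Sigma}
\Sigma^p_{11}=\frac{N^p}h+\frac{12M^p\xi}{h^2},\qquad |\Sigma^p_{12}|\le C\delta|p|_x,\qquad |\Sigma^p_{22}|\le C\delta^2|p|_x .
\end{equation}

We define the tangential displacement $v(x)$, the deflection $w(x)$ and the rotation $\theta(x)$ by duality:
\begin{equation}\label{dual}
\int_{I_x}\Sigma^p\Be_1\cdot\Bu=N^pv+V^pw-M^p\theta\qquad\text{for all static loads }p .
\end{equation}
For a rigid motion this gives $w=u_2$, $\theta=\p_xu_2$ and $v=(u_1+m'u_2)|_{y=m}$. Differentiating \eqref{dual} with the help of the divergence theorem, we get
\begin{equation}\label{dual2}
N^p(v'-m''w)+V^p(w'-\theta)-M^p\theta'=\int_{I_x}\Sigma^p:e(\Bu).
\end{equation}

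\subsection{A first order system}

We collect the unknowns and the source in the vectors
\begin{equation}\label{U}
\begin{aligned}
U&=(\delta^{1/2}v,\ \delta^{3/2}w,\ \delta^{5/2}\theta,\ \delta^{-1/2}N,\ \delta^{-5/2}M,\ \delta^{-3/2}V),\\
f&=\delta^{3/2}(\alpha,\ 0,\ -\delta^2\beta/h,\ 0,\ 0,\ 0).
\end{aligned}
\end{equation}
Let $p_x$ be the static load which equals $(N,V,M)$ at the point $x$, and set
$$
\rho=\delta^{-3/2}(|U|+|f|),\qquad r(x)=\sup_{I_x}|\sigma-\Sigma^{p_x}| .
$$
The next lemma, a form of Saint-Venant's principle, is proved in Appendix \ref{app:SV}.

\begin{lemma}\label{lem:SV}
There are constants $L,\delta_0,C$ with the following property. Let $\rho^*(x)$ and $r^*(x)$ be the suprema of $\rho$ and $r$ over the window $|x'-x|\le L\delta(x)^2$, and let $S=\rho^*+r^*$. Wherever $\delta\le\delta_0$,
\begin{gather}
r\le\tfrac14r^*+C\delta^2\rho^*,\label{SV1}\\
|u_1|\le C\delta S,\qquad |u_2-w|\le C\delta^2S\qquad\text{on }I_x .\label{SV2}
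\end{gather}
\end{lemma}

Put $\cE=r+\delta^2S$. On $I_x$ we have $e(\Bu)=\CC^{-1}\Sigma^{p_x}+P+O(r)$. The form $\Sigma:\CC^{-1}\widetilde\Sigma$ contains $\Sigma_{11}\widetilde\Sigma_{11}$ with the coefficient $1/E=1$, and it does not couple normal and shear components. So \eqref{Sigma} gives
$$
\int_{I_x}\Sigma^p:e(\Bu)=N^p\Big(\frac Nh+\alpha\Big)+M^p\Big(\frac{12M}{h^3}+\frac\beta h\Big)+O(\delta^2|p|_x\cE).
$$
We compare coefficients in \eqref{dual2}, and insert \eqref{SV2} in \eqref{balance}. The result is
\begin{equation}\label{beam}
\begin{aligned}
v'&=m''w+N/h+\alpha+O(\cE),& N'&=O(\delta\cE),\\
w'&=\theta+O(\delta^{-1}\cE),& M'&=V+O(\delta^3\cE),\\
\theta'&=-12M/h^3-\beta/h+O(\delta^{-2}\cE),\quad& V'&=-m''N-\omega^2hw+O(\delta^2\cE).
\end{aligned}
\end{equation}

Now introduce $\tau\in[-T,T]$ by $x=\sqrt\ep\sinh\tau$ and $x_0=\sqrt\ep\sinh T$. Then $\delta=\sqrt\ep\cosh\tau$ and $dx=\delta\,d\tau$. For fixed $x_0$ we have $e^{-T}\asymp\sqrt\ep$ and $\delta\asymp e^{|\tau|-T}$. By \eqref{geom}, the system \eqref{beam} becomes
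\begin{equation}\label{ode}
\frac{dU}{d\tau}=\cA U+\cA_1U+f+R,\qquad |R|\le C\delta^{3/2}\cE,
\end{equation}
where, with $\mathsf t=\tanh\tau$,
$$
\cA(\tau)=\begin{pmatrix}
\mathsf t/2&q&0&1&0&0\\
0&3\mathsf t/2&1&0&0&0\\
0&0&5\mathsf t/2&0&-12&0\\
0&0&0&-\mathsf t/2&0&0\\
0&0&0&0&-5\mathsf t/2&1\\
0&-\omega^2&0&-q&0&-3\mathsf t/2
\end{pmatrix}.
$$
The entries of $\cA_1$ are constant multiples of $m_3x$ and $h_3x^3/\delta^2$, in the positions $(1,2)$, $(1,4)$, $(3,5)$, $(6,2)$, $(6,4)$, and are zero elsewhere. Thus $\cA_1$ is odd in $\tau$ and $|\cA_1|\le C\delta$.

\begin{lemma}\label{lem:rem}
Let $\varphi(\tau)>0$ be even, with $\log\varphi$ Lipschitz with a given constant, and let $x_0$ be small in terms of that constant. If $\varphi(T)\ge\|\Bu\|_*$ and $|U|+|f|\le X\varphi$ on $[-T,T]$, then
$$
\delta^{3/2}r+|R|\le(CX+C')\,\delta^2\varphi\qquad\text{on }[-T,T].
$$
\end{lemma}

\begin{proof}
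A window has $\tau$-length $O(\delta)$. So $\delta^{1/2}\varphi$ and $\delta^{-3/2}\varphi$ vary by at most a factor $2$ on it. Let $X_1=\sup r/(\delta^{1/2}\varphi)$. For $|x|\le3x_0/4$, \eqref{SV1} bounds this quotient by $X_1/2+CX$. For $3x_0/4\le|x|\le x_0$, \eqref{ends} gives $S\le C'\|\Bu\|_*\le C'\varphi$. Hence $X_1\le CX+C'$. The bound for $R$ follows from the definition of $\cE$.
\end{proof}

\section{Singular asymptotics in the ligament}\label{sec:singular}

\subsection{Motivation and main idea}

Where $h\approx\delta^2$ and $w$ varies on the scale $\delta$, the bending force $(h^3w'')''/12$ and the inertial force $\omega^2hw$ are both of size $\delta^2w$. This is why $\omega$ appears in $\cA$, although $\ep$ does not. In the variable $\tau$ the ligament is a waveguide of length $2T\approx|\log\ep|$, and the stress has size $\delta^{-3/2}|U|$.

The surrounding solid supplies data of order one at $\tau=\pm T$. If their influence on the center is $e^{-gT}$, the stress there is $\ep^{-3/4+g/2}$. At low frequency stretching gives $g=1/2$. Above $\omega_1$ a flexural mode decays more slowly than that, and above $\omega_2$ it propagates, so that $g=0$. At $\omega_*$ the waveguide has a trapped mode of size $e^{-|\tau|/2}$. Its amplitude builds up until its tails are of order one at the ends, and then $g=-1/2$.

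\subsection{The model system}

A \emph{model solution} is a solution $Y$ of $dY/d\tau=\cA Y$ on $\RR$. We describe it by the functions $(v,w,N)$ of $s=\sinh\tau$ obtained from \eqref{U} with $\ep=1$. With $H=1+s^2$, the system reads
\begin{equation}\label{model}
N'=0,\qquad v'=qw+N/H,\qquad (H^3w'')''=12\omega^2Hw+12qN,
\end{equation}
together with $\theta=w'$, $M=-H^3w''/12$ and $V=M'$. Define
$$
[U,Y]=U_4Y_1-U_1Y_4+U_6Y_2-U_2Y_6+U_3Y_5-U_5Y_3 .
$$
Direct calculation gives $[\cA U,Y]+[U,\cA Y]=0$. So if $U$ solves \eqref{ode} and $Y$ is a model solution, then
\begin{equation}\label{pair}
\frac d{d\tau}[U,Y]=[f+\cA_1U+R,\,Y].
\end{equation}

We call the eigenvalues of $\cA(+\infty)$ the \emph{exponents}. Since \eqref{model} is invariant under $s\to-s$, $v\to-v$, they describe growth in $|\tau|$ at both ends. They are $\pm1/2$ and the roots of $(t^2-\frac94)(t^2-\frac{25}4)=12\omega^2$. With $\Lambda$ as in \eqref{legendre}, these roots are
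$$
\pm t_1=\pm\sqrt{9/4-\Lambda},\qquad \pm t_2=\pm\sqrt{25/4+\Lambda}.
$$
We have $t_1>1/2$ for $\omega<1$, and $0<t_1<1/2$ for $1<\omega<\omega_2$. For $\omega>\omega_2$, $t_1$ is imaginary. The exponents are simple, except for $\pm1/2$ at $\omega=1$ and $0$ at $\omega=\omega_2$. If $q=0$, stretching and bending decouple, so $\pm1/2$ are semisimple at $\omega=1$. Put
\begin{equation}\label{g}
g=\tfrac32-2\gamma(\omega)=
\begin{cases}\min\{\frac12,\operatorname{Re}t_1\},&\omega\ne\omega_*,\\ -\frac12,&\omega=\omega_* .\end{cases}
\end{equation}
For non-exceptional $\omega$, the exponents with real part $\pm g$ are semisimple.

Since $H^3(1/H)''=6s^2-2$, we have the model solution
$$
Y_0:\qquad v=(1+q^2-\omega^2)\arctan s,\quad w=q/H,\quad N=1-\omega^2 .
$$
For the same reason, at $\omega=\omega_*$ we have the trapped mode
$$
Z:\qquad v=0,\quad w=1/H,\quad N=-q,\qquad |Z(\tau)|\asymp e^{-|\tau|/2}.
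$$
Let $\cK_a$ be the space of model solutions which are $O(e^{a|\tau|})$ on $\RR$. The following lemma is proved in Appendix \ref{app:model}.

\begin{lemma}\label{lem:model}
\begin{itemize}
\item[\rm(a)] Let $a<0$. If $\omega\ne\omega_*$, then $\cK_a=\{0\}$. If $\omega=\omega_*$, then $\cK_a\subset\operatorname{span}Z$.
\item[\rm(b)] If $\omega\ne\omega_*$ and $a<1/2$, every element of $\cK_a$ has $N=0$, and its $w$ solves \eqref{legendre}.
\item[\rm(c)] If $\omega<1$, then $\cK_{1/2}$ is spanned by $Y_0$ and the translation $(v,w,N)=(1,0,0)$.
\item[\rm(d)] If $\omega\ne\omega_*$, there is a real model solution $Y$ with $(N,M)\not\equiv0$ and $|Y|\le C(1+|\tau|)e^{g|\tau|}$.
\end{itemize}
\end{lemma}

We shall use Levinson's theorem in the following form \cite[Chapter 1]{East}. If a coefficient matrix converges exponentially fast to a constant matrix $\cA_\infty$ as $\tau\to\infty$, then the system has a fundamental matrix $\Psi(\tau)e^{\tau\cA_\infty}$ with $\Psi(\tau)\to\mathbf I$.

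Every exponent with real part less than $g$ has negative real part, and $Z\notin\cK_a$ for $a<-1/2$. So Levinson's theorem and (a) give
\begin{equation}\label{trivial}
\cK_a=\{0\}\qquad\text{for all }a<g .
\end{equation}

\subsection{Weighted estimates}

We call $(a,b)$ a \emph{gap} if $a<b$, no exponent has real part in $(a,b)$, and all exponents with real part $a$ or $b$ are semisimple.

\begin{lemma}\label{lem:lin}
Let $(a,b)$ be a gap and let $dU/d\tau=\cA U+F$ on $[-T,T]$. For $0\le\tau\le T$,
\begin{equation}\label{lin1}
\begin{aligned}
C^{-1}|U(\tau)|\le{}&e^{a\tau}|U(0)|+e^{-b(T-\tau)}|U(T)|\\
&+\int_0^\tau e^{a(\tau-t)}|F(t)|\,dt+\int_\tau^Te^{-b(t-\tau)}|F(t)|\,dt,
\end{aligned}
\end{equation}
and the reflected estimate holds on $[-T,0]$. Moreover,
\begin{equation}\label{lin2}
\min_{Y\in\cK_a}|U(0)-Y(0)|\le Ce^{-bT}\big(|U(T)|+|U(-T)|\big)+C\int_{-T}^Te^{-b|t|}|F(t)|\,dt .
\end{equation}
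\end{lemma}

\begin{proof}
Let $\Phi$ be the fundamental matrix with $\Phi(0)=\mathbf I$. By Levinson's theorem there is a projection $Q$ such that, for $0\le t\le\tau$,
$$
|\Phi(\tau)Q\Phi(t)^{-1}|\le Ce^{a(\tau-t)},\qquad |\Phi(t)(\mathbf I-Q)\Phi(\tau)^{-1}|\le Ce^{-b(\tau-t)} .
$$
Its range consists of the initial values of the solutions which are $O(e^{a\tau})$ on $[0,\infty)$. Integrate the $Q$-component of $(\Phi^{-1}U)'=\Phi^{-1}F$ from $0$, and the other component from $T$. This gives \eqref{lin1}. It also bounds $|(\mathbf I-Q)U(0)|$ by the right side of \eqref{lin2}.

The same argument applies on $[-T,0]$. In a finite-dimensional space, the distance to the intersection of two fixed subspaces is at most a constant times the sum of the distances to each. This proves \eqref{lin2}.
\end{proof}

We return to solutions of \eqref{gen} and write $\|f\|=\sup|f|$.

\begin{prop}\label{prop:weight}
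Let $(a,b)$ be a gap with $\cK_a=\{0\}$, and put
$$
\varphi(\tau)=\|f\|e^{a|\tau|}+\|\Bu\|_*e^{-b(T-|\tau|)} .
$$
If $x_0$ is small enough, then $|U|\le C'\varphi$ and $\delta^{3/2}r+|R|\le C'\delta^2\varphi$ on $[-T,T]$.
\end{prop}

\begin{proof}
If $\varphi=0$, then $\Bu=0$ by analyticity. Otherwise let $X=\sup(|U|+|f|)/\varphi$. Lemma \ref{lem:rem} gives
$$
|\cA_1U+R|\le(CX+C')\delta\varphi .
$$
As functions of $|\tau|$, $e^{-a|\tau|}\varphi$ is nondecreasing and $e^{-b|\tau|}\varphi$ is nonincreasing. Also $\int_{-T}^T\delta\,d\tau=2x_0$. Hence $\cA_1U+R$ contributes at most $x_0(CX+C')\varphi(\tau)$ to \eqref{lin1}, and at most $x_0(CX+C')\varphi(0)$ to \eqref{lin2}.

The source is supported in $|\tau|\le1$, and $|U(\pm T)|\le C'\|\Bu\|_*$ by \eqref{ends}. So \eqref{lin2} gives $|U(0)|\le(Cx_0X+C')\varphi(0)$. Since $e^{a|\tau|}\varphi(0)\le\varphi(\tau)$, \eqref{lin1} then gives $X\le Cx_0X+C'$. We choose $x_0$ so that $Cx_0\le1/2$, and apply Lemma \ref{lem:rem} once more.
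\end{proof}

Each argument below uses finitely many gaps. We fix an $x_0$ which suits all of them, and from now on we let $C$ depend on it.

\begin{prop}\label{prop:exp}
Let $\omega$ be non-exceptional, and choose $\eta\in(0,1)$ so that $(g,g+\eta)$ is a gap. Put $A=\|\Bu\|_*+\|f\|e^{gT}$. Then
\begin{equation}\label{exp1}
|U|\le CA\delta^g,\qquad \delta^{3/2}r+|R|\le CA\delta^{g+2},
\end{equation}
and there is $Y\in\cK_g$ such that
\begin{equation}\label{exp2}
|Y(0)|\le CAe^{-gT},\qquad |U-Y|\le C\big(\|f\|e^{g|\tau|}+A\delta^{g+\eta}\big).
\end{equation}
\end{prop}

\begin{proof}
For $a$ slightly below $g$, the pair $(a,g)$ is a gap. So \eqref{exp1} follows from \eqref{trivial} and Proposition \ref{prop:weight}. In particular $|\cA_1U+R|\le CAe^{-(g+1)(T-|\tau|)}$.

Now use Lemma \ref{lem:lin} with the gap $(g,g+\eta)$. Since $\eta<1$, the minimizer $Y$ in \eqref{lin2} satisfies
$$
|U(0)-Y(0)|\le C\big(\|f\|+Ae^{-(g+\eta)T}\big).
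$$
Also $|Y(0)|\le2|U(0)|\le CAe^{-gT}$, so $|Y(\pm T)|\le CA$. Applying \eqref{lin1} to $U-Y$ gives \eqref{exp2}.
\end{proof}

\section{Asymptotic behavior of the stress tensor}\label{sec:stress}

\subsection{Preliminaries on outgoing waves}

We use the following standard facts, valid in two and three dimensions \cite{Kup,Leis}.
\begin{itemize}
\item[(S1)] In a smooth connected exterior domain, the traction problem with compactly supported data has a unique outgoing solution.
\item[(S2)] Outside a large sphere, an outgoing solution $\Bz$ is given by Betti's representation formula in terms of its Cauchy data on that sphere. Its far-field pattern $\Bz^\infty$, consisting of a pressure and a shear part, is real analytic. The flux $\operatorname{Im}\int_{|\Bx|=R_0}\sigma[\Bz]\nu\cdot\overline\Bz$ is comparable to $\|\Bz^\infty\|_{L^2}^2$. If $\Bz^\infty=0$, then $\Bz$ vanishes outside the sphere (Rellich's lemma).
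\item[(S3)] For outgoing $\Bz$, the integral $\int_{|\Bx|=R_0}(\sigma[\Bz]\nu\cdot\Bu-\sigma[\Bu]\nu\cdot\Bz)$ vanishes if $\Bu$ is outgoing. If $\Bu$ is a plane wave with direction $\Bd$, the integral is a fixed nonzero multiple of the component of $\Bz^\infty(-\Bd)$ along its polarization.
\end{itemize}

\begin{lemma}\label{lem:compact}
Let $\ep_n\to0$ and let $\Bz_n$ solve \eqref{gen} in $\Omega_{\ep_n}$, with $\|\Bz_n\|_*=1$. Suppose that $\Bz_n$ is uniformly bounded on $\Pi(x_0/2)\setminus\Pi(x_0/8)$, and that $\Bz_n$ is an outgoing field plus a plane wave whose amplitude tends to zero. Then a subsequence converges in $C^1$ near $\{|\Bx|=R_0\}$ to an outgoing field $\Bz$ with $\Bz^\infty\not\equiv0$. The far-field patterns converge uniformly.
\end{lemma}

\begin{proof}
Interior estimates and (S2) give compactness in $\{|\Bx|\ge3R_0/4\}$, locally uniformly with derivatives, and compactness of the far fields. They also show that any limit is outgoing. Outside $\Pi(x_0/8)$ the two boundaries are translates of fixed smooth curves and are uniformly separated. So local elliptic estimates give compactness up to the boundary on the set which defines $\|\cdot\|_*$.

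A limit $\Bz$ therefore has $\|\Bz\|_*=1$. It is analytic in the connected set $\Omega_0\setminus\overline{\Pi(x_0/8)}$. By Rellich's lemma, $\Bz^\infty\not\equiv0$.
\end{proof}

\subsection{The upper bound and the singular term}

\begin{prop}\label{prop:upper}
The solution of \eqref{scat} satisfies $\|\Bu\|_*\le C$, and its stress is bounded outside $\Pi(x_0)$. In $\Pi(x_0)$ we have $|\sigma|\le C\delta^{-2\gamma}$ if $\omega$ is not exceptional. If $\omega$ is exceptional, these statements hold with $\delta^{-2\gamma-\eta}$, for any small $\eta>0$.
\end{prop}

\begin{proof}
Take $b=g$, or $b=g-\eta$ in the exceptional case, and take $a$ slightly below $b$. Here $f=0$. By \eqref{trivial} and Proposition \ref{prop:weight},
$$
|\sigma|\le C(\rho+r)\le C\|\Bu\|_*\,\delta^{b-3/2}\qquad\text{in }\Pi(x_0).
$$
By \eqref{SV2}, this also gives $|\Bu|\le C\|\Bu\|_*$ on $\Pi(x_0/2)\setminus\Pi(x_0/8)$.

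Suppose that $\|\Bu_n\|_*\to\infty$ for some $\ep_n\to0$ and some incident plane waves. Lemma \ref{lem:compact} applies to $\Bu_n/\|\Bu_n\|_*$. By Green's formula and the traction condition, each $\Bu_n$ has zero flux through $\{|\Bx|=R_0\}$. So has the limit $\Bz$. By (S2), $\Bz^\infty=0$, which is a contradiction.

Thus $\|\Bu\|_*\le C$. Local estimates and (S2) now bound the stress outside $\Pi(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
By \eqref{geom}, \eqref{Sigma} and \eqref{U},
$$
\sigma=\delta^{-3/2}(U_4+12\xi U_5)\,\Be_1\otimes\Be_1+O(\delta^{-1/2}|U|+r).
$$
We apply Proposition \ref{prop:exp} with $f=0$ and $A\le C$. It allows us to replace $U$ by some $Y\in\cK_g$ with $|Y(0)|\le C\ep^{g/2}$. The total error is $O(\delta^{g-3/2+\eta})=O(\delta^{-2\gamma+\eta})$.

Let $(v,w,N)$ be the solution of \eqref{model} given by $Y$. Put $N_*=\ep^{1/4}N$ and $w_*(x)=\ep^{-3/4}w(x/\sqrt\ep)$. Then
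$$
\delta^{-3/2}(Y_4+12\xi Y_5)=N_*\delta^{-2}-\xi\delta^2w_*'' .
$$
Cases (i), (ii) and (iii) follow from parts (c), (a) and (b) of Lemma \ref{lem:model}, respectively.
\end{proof}

\subsection{The lower bound}

We place an eigenstrain at the center of the ligament and show that it radiates strongly. Let $Y=Z$ if $\omega=\omega_*$. Otherwise let $Y$ be as in Lemma \ref{lem:model}(d). Fix a smooth function $\zeta(\tau)\ge0$, not identically zero and supported in $|\sinh\tau|\le1$. Choose $\alpha,\beta$ so that
$$
f=\zeta\,(-Y_4,0,Y_5,0,0,0).
$$
As a function of $\tau$, $f$ does not depend on $\ep$. Since $Y$ is analytic and $(Y_4,Y_5)\not\equiv0$,
\begin{equation}\label{c0}
c_0:=\int[f,Y]\,d\tau=\int\zeta\,(Y_4^2+Y_5^2)\,d\tau>0 .
\end{equation}
Let $\BG$ be the outgoing solution of \eqref{gen} with this eigenstrain. In this subsection $U$, $r$ and $R$ refer to $\BG$.

\begin{prop}\label{prop:G}
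Put $b=-g$ if $\omega$ is not exceptional, and $b=-g-\eta$ with a small $\eta>0$ otherwise. Then $\|\BG\|_*\ge c\,e^{bT}$ for small $\ep$, and $|\BG|\le C\|\BG\|_*$ on $\Pi(x_0/2)\setminus\Pi(x_0/8)$.
\end{prop}

\begin{proof}
\emph{The case $\omega\ne\omega_*$.} Take $a$ slightly below $b$. Then $(a,b)$ is a gap, and $\cK_a=\{0\}$ because $a<0$. Put $\Theta=\|\BG\|_*e^{-bT}$. Proposition \ref{prop:weight} gives
\begin{equation}\label{Gb}
|U|+\delta^{-1/2}r+\delta^{-2}|R|\le C\big(e^{a|\tau|}+\Theta e^{b|\tau|}\big).
\end{equation}
Suppose that $\Theta\to0$ along a sequence $\ep\to0$. Integrate \eqref{pair} over a fixed interval $[-T_0,T_0]$ with $T_0>1$. On this interval $\cA_1U+R\to0$ uniformly. In the limit we obtain
$$
c_0\le C(1+T_0)\,e^{(a+g)T_0},
$$
with $C$ independent of $T_0$. Since $a+g<0$, this fails for large $T_0$. So $\Theta\ge c$. The second assertion follows from \eqref{Gb} and \eqref{SV2}, because $e^{aT}\le e^{bT}\le C\|\BG\|_*$.

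\emph{The case $\omega=\omega_*$.} Now $g=-1/2$. We apply Proposition \ref{prop:exp}, in which $A=\|\BG\|_*+\|f\|e^{-T/2}$ and $\cK_g=\operatorname{span}Z$. It gives a number $k$ such that
$$
|U-kZ|\le C\big(e^{-|\tau|/2}+A\delta^{-1/2+\eta}\big),\qquad |R|\le CA\delta^{3/2}.
$$
We integrate \eqref{pair} over $[-T,T]$ and estimate each term. The boundary terms are $O(Ae^{-T/2})$.

The components $Z_2,Z_4,Z_5$ are even. By the structure of $\cA_1$, the only nonzero components of $\cA_1Z$ are the first, third and sixth, and they are odd. So $[\cA_1Z,Z]$ is odd and its integral vanishes. (Without this cancellation we would lose a factor $|\log\ep|$.)

Finally, since $|Z|\le Ce^{-|\tau|/2}\le Ce^{-T/2}\delta^{-1/2}$,
\begin{align*}
\int_{-T}^T\big|[\cA_1(U-kZ)+R,\,Z]\big|\,d\tau
&\le C\int_{-T}^T\Big(\delta e^{-|\tau|}+Ae^{-T/2}(\delta^\eta+\delta)\Big)d\tau\\
&\le C\big(Te^{-T}+Ae^{-T/2}\big).
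\end{align*}
Hence $c_0\le C\big((1+T)e^{-T}+\|\BG\|_*e^{-T/2}\big)$, and so $\|\BG\|_*\ge c\,e^{T/2}$. It follows that $A\le C\|\BG\|_*$. Then \eqref{exp1} and \eqref{SV2} give the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The upper bounds are contained in Proposition \ref{prop:upper}. For the lower bounds, let $\Bu$ solve \eqref{scat}. Green's formula gives
$$
\int_{|\Bx|=R_0}\big(\sigma[\BG]\nu\cdot\Bu-\sigma[\Bu]\nu\cdot\BG\big)=-\int_{\Pi(\sqrt\ep)}P:\sigma[\Bu].
$$
We have $|P|\le C\ep^{-3/4}$, and the area of $\Pi(\sqrt\ep)$ is $O(\ep^{3/2})$. Using (S3) for both polarizations, and then Proposition \ref{prop:G}, we get
\begin{equation}\label{lower}
\cS_\ep(\omega,\Bd)\ge c\,\ep^{-3/4}|\BG^\infty(-\Bd)|\ge c\,\ep^{-3/4-b/2}\,\frac{|\BG^\infty(-\Bd)|}{\|\BG\|_*}.
\end{equation}
Here $3/4+b/2$ equals $\gamma$, or $\gamma-\eta/2$ in the exceptional case.

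By Lemma \ref{lem:compact}, every sequence $\ep_n\to0$ has a subsequence along which $\BG^\infty/\|\BG\|_*$ converges uniformly to a nonzero analytic function on the circle. So the supremum over $\Bd$ of the last quotient in \eqref{lower} is bounded below. This proves the lower bounds for $\cS_\ep(\omega)$.

If the assertion about directions were false, there would be $\ep_n\to0$ and $c_n\to0$ such that the quotient is less than $c_n$ on sets whose measures are bounded below. The limit would then vanish on a set of positive measure. This is impossible for a nonzero analytic function.
\end{proof}

\section{Cavities in three dimensions}\label{sec:3d}

Here the ligament is a shallow shell. We construct a flexural wave packet at a distance of order $\sqrt\ep$ from its center and apply the spectral theorem.

Let $h_0$ be the quadratic part of $f_1+f_2$, and let $K=\nabla^2m(0)$. On $2\times2$ matrices define the plane stress tensor $\CC'e=2\mu e+\frac{2\lambda\mu}{\lambda+2\mu}(\operatorname{tr}e)\mathbf I$, which is positive definite. For a planar vector field $v$ and a scalar function $w$, put
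$$
N=h_0\,\CC'(e(v)-wK),\qquad M=-\tfrac1{12}h_0^3\,\CC'\nabla^2w .
$$

\begin{lemma}\label{lem:shell}
There is $\omega_c>0$ such that for every $\omega_0\ge\omega_c$ the system
\begin{equation}\label{shell}
\dv N=0,\qquad -\dv\dv M-K:N=\omega_0^2h_0w\qquad\text{in }\RR^2\setminus\{0\}
\end{equation}
has a smooth solution with $w\not\equiv0$, in which $v$ and $w$ are homogeneous of degrees $-1+it$ and $-2+it$ for some real $t$. Moreover, $N$ has an Airy function $\chi$ which is homogeneous of degree $2+it$.
\end{lemma}

\begin{proof}
Identify homogeneous pairs $(v,w)$ with their traces in $H^1\times H^2$ on the unit circle. Let $\mathcal R(t)$ be the infimum of
$$
\int_{|x|=1}\Big(N:\overline{(e(v)-wK)}-M:\nabla^2\overline w\Big)\qquad\text{subject to}\quad\int_{|x|=1}h_0|w|^2=1 .
$$
The second radial derivative of $w$ on the circle is $(-2+it)(-3+it)w$. So the bending term controls $\|w\|^2_{H^2}$, and $\mathcal R(t)\ge c(1+t^4)$. No nonzero rigid motion is homogeneous of degree $-1+it$. Hence Korn's inequality on an annulus shows that the form also controls $\|v\|^2_{H^1}$.

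These coercive forms depend continuously on $t$. So the infimum is attained, $\mathcal R$ is continuous, and its range is an interval $[\omega_c^2,\infty)$ with $\omega_c>0$. Choose $t$ with $\mathcal R(t)=\omega_0^2$, and let $(v,w)$ be a minimizer.

Given a test pair $(\tilde v,\tilde w)$ with compact support in $\RR^2\setminus\{0\}$, insert the homogeneous pair
$$
\int_0^\infty\big(\varrho^{1-it}\tilde v(\varrho x),\ \varrho^{2-it}\tilde w(\varrho x)\big)\frac{d\varrho}\varrho
$$
in the Euler--Lagrange equation. In polar coordinates this is the weak form of \eqref{shell}. Smoothness follows by applying elliptic regularity to the two equations in turn.

The total force and moment of $N$ on the circle $|x|=\varrho$ are independent of $\varrho$. They are also homogeneous of degrees $1+it$ and $2+it$, so they vanish. Hence $N$ has a single-valued Airy function, which is homogeneous after an affine function is subtracted.
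\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Apply Lemma \ref{lem:shell} with $\omega_0$ in the interior of $I$. Fix a real function $\zeta_0\in C_c^\infty(1,2)$, not identically zero. For a large number $\ell$, let $\zeta(x)=\zeta_0(\ell^{-1}\log(|x|/\sqrt\ep))$. We take $\ep$ small in terms of $\ell$. The implied constants below depend on neither.

Put $\hat v=\zeta v$, $\hat w=\zeta w$ and $\hat M=\zeta M$, and let $\hat N$ be the Airy stress of $\zeta\chi$. Then $\dv\hat N=0$. On the support of $\zeta$ we have $h/h_0=1+O(1/\ell)$, $\nabla^2m=K+O(1/\ell)$, and $|\nabla^j\zeta|\le C_j\ell^{-1}|x|^{-j}$ for $j\ge1$. Define, in the ligament,
\begin{gather*}
\hat e=e(\hat v)-\hat w\nabla^2m-(y-m)\nabla^2\hat w,\\
\Sigma'=\frac{\hat N}h+\frac{12\xi\hat M}{h^2},\qquad F=-\frac{\dv\dv\hat M+\nabla^2m:\hat N}h .
\end{gather*}
These are $O(|x|^{-2})$. By the definitions of $N,M$ and by \eqref{shell},
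\begin{equation}\label{approx}
|\Sigma'-\CC'\hat e|+|F-\omega_0^2\hat w|\le C\ell^{-1}|x|^{-2}.
\end{equation}

\emph{An equilibrated stress.} Extend $\Sigma'$ and $F$ by zero to $\RR^3$, and let $J_1=\int_{-\infty}^y\Sigma'$ and $J_2=\int_{-\infty}^yJ_1$. They are locally of class $C^{0,1}$ and $C^{1,1}$, respectively. Complete $\Sigma'$ to a symmetric $3\times3$ field $\Sigma$ by
$$
(\Sigma_{13},\Sigma_{23})=-\dv_xJ_1,\qquad \Sigma_{33}=\dv_x\dv_xJ_2-\int_{-\infty}^yF .
$$
Then $\dv\Sigma=-\mathbf F$ in $\RR^3$, where $\mathbf F=F\Be_3$. Above the ligament, $J_1=\hat N$ and $J_2=(y-m)\hat N-\hat M$. So $\Sigma$ vanishes there, and it also vanishes below. Therefore
\begin{equation}\label{virtual}
\int_{\Omega_\ep}\Sigma:e(\boldsymbol\phi)=\int_{\Omega_\ep}\mathbf F\cdot\boldsymbol\phi\qquad\text{for all }\boldsymbol\phi\in H^1_{\rm loc}(\overline{\Omega_\ep}).
\end{equation}
In the ligament, each $y$-integration gains a factor $|x|^2$ and each $x$-derivative loses a factor $|x|$. So $\Sigma_{j3}=O(|x|^{-1})$ for $j=1,2,3$.

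\emph{A displacement.} Define $\Bz$ in the ligament by
$$
(z_1,z_2)=\hat v-\hat w\nabla m-(y-m)\nabla\hat w,\qquad z_3=\hat w-\frac\lambda{\lambda+2\mu}\int_m^y\operatorname{tr}\hat e,
$$
and by zero elsewhere in $\Omega_\ep$. Its in-plane strain is $\hat e$. So the in-plane part of $\sigma[\Bz]$ is $\CC'\hat e$, while $\sigma_{33}[\Bz]=0$ and the other components are $O(|x|^{-1})$. The integral of $|x|^{-4}$ over the part of the ligament where $e^\ell<|x|/\sqrt\ep<e^{2\ell}$ is of order $\ell$. Hence, in $L^2(\Omega_\ep)$, \eqref{approx} gives
\begin{equation}\label{quasi}
\|\Bz\|^2\asymp\ell,\qquad \|\sigma[\Bz]-\Sigma\|+\|\mathbf F-\omega_0^2\Bz\|\le C\ell^{-1}\|\Bz\| .
\end{equation}

\emph{The spectral argument.} Let $\mathbb A\ge0$ be the self-adjoint traction-free Lam\'e operator in $L^2(\Omega_\ep)$. Let $\mathbb P$ be its spectral projection onto $\{\omega^2:\omega\in I\}$. By \eqref{virtual} and \eqref{quasi},
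$$
\|(\mathbb A-\omega_0^2)(\mathbb A+1)^{-1/2}\Bz\|\le C\ell^{-1}\|\Bz\| .
$$
So $\|\Bz-\mathbb P\Bz\|\le C\ell^{-1}\|\Bz\|$. Using \eqref{quasi} again, we can fix $\ell$ so large that $\|\mathbb P\mathbf F\|\ge1$ for all small $\ep$.

For fixed $\ep$, the limiting absorption principle \cite{Leis} states that $(\mathbb A-\omega^2-i\eta)^{-1}\mathbf F$ converges locally in $L^2$ as $\eta\downarrow0$, uniformly for $\omega\in I$, to the outgoing solution $\BG_\omega$ with body force $\mathbf F$. By Stone's formula, Green's formula and (S2),
$$
\|\mathbb P\mathbf F\|^2=\frac2\pi\int_I\operatorname{Im}(\BG_\omega,\mathbf F)\,\omega\,d\omega\le C\int_I\|\BG_\omega^\infty\|_{L^2}^2\,d\omega .
$$
By (S3) and \eqref{virtual}, each component of $\BG_\omega^\infty$ is a bounded multiple of $\int\mathbf F\cdot\Bu=\int\Sigma:e(\Bu)$, where $\Bu$ solves \eqref{scat} for a unit plane wave. Since $\|\Sigma\|_{L^1}\le Ce^{4\ell}\ep$, we conclude that
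$$
1\le Ce^{8\ell}\ep^2\int_I\cS_\ep(\omega)^2\,d\omega .
$$
As $\ell$ is fixed, this is the assertion.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:SV}}\label{app:SV}

Fix $x$, write $\delta=\delta(x)$, and let $\mathcal W$ be the part of the ligament over the window $|x'-x|\le L\delta^2$.

\emph{Step 1: the choice of $L$.} We claim that there are $L,\delta_0,C$ for which the following holds when $\delta\le\delta_0$. Let $\varsigma=\CC(e(\Bz)-\psi\,\Be_1\otimes\Be_1)$, with $\Bz,\psi$ smooth in $\overline{\mathcal W}$. Suppose that $\varsigma$ is traction free on the two faces and has zero resultants on $I_x$. Then
\begin{equation}\label{claim}
\sup_{I_x}|\varsigma|\le\tfrac18\sup_{\mathcal W}|\varsigma|+C\sup_{\mathcal W}\big(\delta^2|\dv\varsigma|+|\psi|+\delta^2|\nabla\psi|\big).
\end{equation}

If not, there are counterexamples with $L=C=n$, $\delta\le n^{-2}$ and $\sup_{\mathcal W}|\varsigma|=1$. Dilate by $1/h(x)$ about $(x,m(x))$. The windows converge, smoothly on bounded sets, to the strip $|y|<1/2$. In the new variables $\dv\varsigma$, $\psi$ and $\nabla\psi$ tend to zero uniformly. After subtracting rigid motions from $\Bz$, Korn's inequality and the local $W^{2,4}$ estimate for the traction problem \cite{ADN} bound $\varsigma$ locally in $C^{1/2}$, up to the faces.

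A subsequence converges to a bounded static stress in the strip, which is nonzero because $\sup_{I_x}|\varsigma|>1/8$. It is traction free and has zero resultants. So it has a biharmonic Airy function $\chi$ with $\chi=0$ and $\nabla\chi=0$ on both sides of the strip. Put $J(t)=\int_{|x|<t}|\nabla^2\chi|^2$. Testing the equation with a cut-off of $\chi$, and using Poincar\'e's inequality across the strip, we get $J(t)\le C(J(t+1)-J(t))$. Thus $J$ grows exponentially. This contradicts $J(t)\le Ct$ and proves the claim.

We now fix $L$, and decrease $\delta_0$ so that $\delta(x')\asymp\delta$ on the window.

\emph{Step 2: the displacement.} Write $S=S(x)$. On $\mathcal W$ we have $|\sigma|+|P|\le CS$, and hence $|e(\Bu)|\le CS$. By Korn's inequality in $L^4$ and Morrey's inequality on the dilated window, there is a rigid motion $\hat\Bu$ with $|\Bu-\hat\Bu|\le C\delta^2S$ on $\mathcal W$.

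Let $\hat v,\hat w,\hat\theta$ be the quantities \eqref{dual} for $\hat\Bu$ at $x$. Apply \eqref{dual} to $\Bu-\hat\Bu$, with $p$ equal at $x$ to each coordinate vector in turn. By \eqref{Sigma},
$$
|v-\hat v|+|w-\hat w|\le C\delta^2S,\qquad |\theta-\hat\theta|\le CS .
$$
For $w$ we used that $\Sigma^p_{11}=0$ on $I_x$ when $N^p=M^p=0$ at $x$. Now $|v|\le\delta S$, $|w|\le S$ and $|\theta|\le S/\delta$. The formulas for rigid motions after \eqref{dual} therefore give \eqref{SV2}. They also give $|u_1|\le C\delta S$ and $|u_2|\le CS$ on all of $\mathcal W$.

\emph{Step 3: the stress.} Let $\varsigma=\sigma-\Sigma^{p_x}$ on $\mathcal W$. Integrating \eqref{balance} from $x$ to $x'$, we find that the value of $p_{x'}-p_x$ at $x'$ is
$$
\big(O(\delta^5S),\ O(\delta^4S),\ O(\delta^6S)\big).
$$
By \eqref{Sigma}, $|\Sigma^{p_{x'}}-\Sigma^{p_x}|\le C\delta^2S$ on $I_{x'}$. So $\sup_{\mathcal W}|\varsigma|\le r^*+C\delta^2S$. Also $|\dv\varsigma|=\omega^2|\Bu|\le CS$.

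A symmetric matrix field $e$ on $\mathcal W$ is a symmetric gradient if $\p_y^2e_{11}+\p_x^2e_{22}-2\p_x\p_ye_{12}=0$. This expression vanishes for $P$, and it equals $\Delta^2\chi^{p_x}$ for $\CC^{-1}\Sigma^{p_x}$. Define
$$
\psi(x',y)=\int_{m(x')}^y(y-y')\,\Delta^2\chi^{p_x}(x',y')\,dy' .
$$
Then $P+\CC^{-1}\Sigma^{p_x}-\psi\,\Be_1\otimes\Be_1$ is a symmetric gradient, so $\varsigma$ has the form required in Step 1. Since $\chi^{p_x}$ is cubic in $y$, \eqref{chi} gives $|\Delta^2\chi^{p_x}|+\delta|\p_x\Delta^2\chi^{p_x}|\le C\delta^{-2}S$. Hence $|\psi|+\delta^2|\nabla\psi|\le C\delta^2S$.

Now \eqref{claim} yields $r\le\frac18r^*+C\delta^2(\rho^*+r^*)$. For small $\delta_0$ this implies \eqref{SV1}. \qed

\section{Proof of Lemma \ref{lem:model}}\label{app:model}

Let $Y\in\cK_a$ with $a<1/2$. We may assume $a\ge-1/2$. Then $v\to0$ at $\pm\infty$, and $w^{(j)}=O(|s|^{a-3/2-j})$ for $j\le3$. Integrate the second equation of \eqref{model} over $\RR$. Multiply the third by $1/H$ and integrate by parts; the boundary terms are $O(|s|^{a-1/2})$. We obtain
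$$
q\int w\,ds+\pi N=0,\qquad (1-\omega^2)\int w\,ds=\pi qN .
$$
Hence $(\omega_*^2-\omega^2)\int w=0$. If $\omega\ne\omega_*$, it follows that $\int w=0$ and $N=0$. If $\omega=\omega_*$, the same holds after a multiple of $Z$ is subtracted from $Y$.

Let $\mathcal Lw=-Hw''-4sw'$. Expanding both sides shows that
$$
H^{-1}(H^3w'')''=\mathcal L(\mathcal L+4)w .
$$
As $\Lambda(\Lambda+4)=12\omega^2$, the equation for $w$ becomes $(\mathcal L+\Lambda+4)(\mathcal L-\Lambda)w=0$. Put $\psi(\tau)=H^{3/4}w$, $\mathcal D=\p_\tau+\frac12\tanh\tau$ and $\mathcal D^*=-\p_\tau+\frac12\tanh\tau$. In terms of $\psi$, the operator $\mathcal L$ is
$$
-\p_\tau^2+\tfrac94-\tfrac34\operatorname{sech}^2\tau=\mathcal D^*\mathcal D+2 .
$$
The function $\psi_1=(\mathcal D^*\mathcal D+2-\Lambda)\psi$ is $O(e^{a|\tau|})$ and solves $(\mathcal D^*\mathcal D+\Lambda+6)\psi_1=0$. This equation has the exponents $\pm t_2$, and $t_2>5/2$. So $\psi_1$ decays exponentially, and it vanishes by positivity of the operator. Thus $\mathcal Lw=\Lambda w$, which proves (b).

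Suppose now that $a<0$. Then $\phi=\mathcal D\psi$ decays exponentially and solves $(\mathcal D\mathcal D^*+2-\Lambda)\phi=0$, that is,
$$
-\phi''+\tfrac14(\operatorname{sech}^2\tau)\,\phi=(\Lambda-\tfrac94)\phi .
$$
If $\Lambda\le9/4$, multiplying by $\overline\phi$ and integrating gives $\phi=0$. If $\Lambda>9/4$, no nonzero solution decays, by Levinson's theorem. So $\mathcal D\psi=0$, which means that $w$ is a multiple of $1/H$. Since $\int w=0$, we get $w=0$ and then $v=0$. This proves (a).

For (c), we have $t_1>1/2$. So on each half-line an element of $\cK_{1/2}$ is a translation plus a solution of size $O(e^{-|\tau|/2})$. Since $1+q^2-\omega^2\ne0$, we can subtract a translation and a multiple of $Y_0$ so that $v(\pm\infty)=0$. What remains lies in $\cK_{-1/2}$, which is trivial by (a).

For (d), take $Y_0$ if $\omega\le1$. If $\omega<1$ it has $N\ne0$. If $\omega=1\ne\omega_*$, then $q\ne0$ and $M\not\equiv0$. For $\omega>1$, let $w$ be a nonzero real odd solution of \eqref{legendre}. Its indicial roots at infinity are $-3/2\pm t_1$, so $w^{(j)}=O(|s|^{g-3/2-j}\log|s|)$ with $g<1/2$. Put $N=0$ and $v=q\int_{-\infty}^sw$. Since $w$ is odd, $v=O(|s|^{g-1/2}\log|s|)$ at both ends. This gives the required growth. Finally $M\not\equiv0$, because $w$ is nonzero and decays. \qed

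\end{document}
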